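\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defne}[teor]{Definition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exampl}[teor]{Example}
\newtheorem{rec}[teor]{Recall}
\newtheorem{cons}[teor]{Construction}
\newenvironment{enum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\dfn}[1]{{\bfseries\itshape #1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\two}{\mathbf{2}}
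\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\wt}{\widetilde}
\newcommand{\real}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Joyal--Tierney theorem in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the representation theorem of Joyal and Tierney to all Grothendieck 2-topoi, with no restriction on the 2-cells of the site. They are exactly the 2-categories of equivariant stacks on the categories whose objects form a locale and whose morphisms form an ionad, that is, a Grothendieck 1-topos covered by a locale. The ionad is built from lax slices.

We then show that the most direct generalization of the classical theorem is false. There is a Grothendieck 2-topos, with a conservative point, that is not the 2-category of equivariant stacks on any 2-category internal to locales.

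Finally, we prove that this failure is infinitary in nature: every coherent 2-topos is represented by a 2-category internal to locales.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In dimension 1, every Grothendieck topos can be assembled from locales. This is the representation theorem of Joyal and Tierney's~\cite{JT}, which makes precise the idea that a topos is a space whose points have symmetries.

\begin{teor}[Joyal--Tierney]\label{JT}
Every Grothendieck topos is equivalent to the category of equivariant sheaves on a groupoid internal to locales.
\end{teor}

This paper proves the corresponding theorem for the Grothendieck 2-topoi of Street's~\cite{Street1,Street2}, the 2-categories of stacks of categories on a 2-site. These are the basic examples for 2-dimensional topos theory. Mesiti's~\cite{Mes1} develops a calculus of colimits in 2-dimensional slices with that theory in view, and Mesiti's~\cite{Mes2} applies it to build a classifier in stacks. A central finding of~\cite{Mes1} is that slices have to become lax in dimension 2. We will see that the gap between lax and pseudo slices also governs the representation problem.

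Groupoids are no longer enough. Equivariant stacks on a localic 2-groupoid have groupoidal cores that cover them, while presheaves on a 2-category with non-invertible 2-cells need not; see Shulman's~\cite{Shulman} and Abell\'an and Martini's~\cite{AM}. The evident remedy is to allow all 2-categories internal to locales. This accounts for every 2-topos of presheaves, but it turns out to be insufficient as well.

The right remedy starts from the description of a 2-category as a category internal to $\Cat$ whose objects form a set. We replace sets by locales and categories by \emph{ionads}. An ionad is a Grothendieck topos together with a surjection from a locale; this is the pointfree form of a notion from Garner's~\cite{Garner}. We call \emph{ionadic 2-category} a category internal to ionads whose objects form a locale. Equivariant stacks on it are defined in Definition~\ref{defionadic}. Our results are the following.

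\begin{teor}\label{main}\leavevmode
\begin{enum}
\item A 2-category is a Grothendieck 2-topos if and only if it is biequivalent to the 2-category of equivariant stacks on an ionadic 2-category.
\item There is a Grothendieck 2-topos with a conservative point that is not biequivalent to the 2-category of equivariant stacks on any localic 2-category.
\item Every coherent 2-topos is biequivalent to the 2-category of equivariant stacks on a localic 2-category.
\end{enum}
\end{teor}

Part (i) reduces 2-topoi to 1-topoi and locales, in the way that Theorem~\ref{JT} reduces 1-topoi to locales. Part (ii) says that localic 2-categories do not allow a further reduction, and part (iii) says that they do in the finitary case.

The three parts have a common explanation. Let $c$ be an object of the site, and let $F$ be a stack on the locale of models, equivariant for homomorphisms. To map $c$ into $F$ is to give a section of $F$ over a lax slice. The objects of that slice are models $N$ with an element $r$ of sort $c$, and its morphisms are homomorphisms $\varphi$ with an arrow $\varphi(r)\to r'$. A small open neighbourhood of an identity in the locale of homomorphisms only provides invertible such arrows. In the ionad of homomorphisms, the lax slices themselves form a basis of \'etale neighbourhoods of the identities (Proposition~\ref{laxnbhd}). For a coherent site, the compactness theorem recovers the missing arrows from the 2-cells between homomorphisms. For a general site there may be too few 2-cells.

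Several ingredients come from earlier work. Locales of enumerated models go back to~\cite{JT}, and are presented explicitly in Manuell and Wrigley's~\cite{MW}. The method of shrinking a neighbourhood of the identity until a section becomes invariant is that of Butz and Moerdijk's~\cite{BM}, and its logical form appears in Awodey and Forssell's~\cite{AF}. Describing functors without choices and without equality of objects is an idea of Makkai's~\cite{MakAna}. Part (iii) is a relative of the reconstruction of coherent theories from their models in Makkai's~\cite{MakStone}; for an $(\infty,1)$-categorical version of the latter see Mair and Ye's~\cite{MY}. These representation and reconstruction theorems concern sites in which all 2-cells are invertible. Theorem~\ref{main} does not seem to have a counterpart in the literature.

\subsection*{Outline of the paper}

In Section~\ref{secionads}, we define equivariant stacks on localic and on ionadic 2-categories, and we prove that the latter form Grothendieck 2-topoi (Theorem~\ref{converse}).

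In Section~\ref{secmodels}, we attach to a 2-site a localic 2-category of models. We obtain a criterion for recognizing stacks on the site (Proposition~\ref{criterion}).

In Section~\ref{secrep}, we construct the ionad of homomorphisms and prove the representation theorem (Theorem~\ref{rep}).

In Section~\ref{seccounter}, we give the counterexample (Theorem~\ref{counter}). It depends only on Recall~\ref{recstreet}, Definition~\ref{defequiv} and Remark~\ref{remequiv}.

In Section~\ref{seccoherent}, we treat coherent 2-topoi (Theorem~\ref{coherent}).

\section{Ionads and equivariant stacks}\label{secionads}

This section introduces the objects that appear in Theorem~\ref{main} and proves the easier half of part (i). Our 2-categories are strict, but limits, colimits and adjunctions of 2-categories are meant in the bicategorical sense. A presheaf on $\C$ is a pseudofunctor $\C\op\to\Cat$. We omit the canonical isomorphisms between iterated inverse images. For locales, topoi and coherent logic we refer to Johnstone's~\cite{Elephant}.

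\begin{rec}[Street's~\cite{Street1,Street2}, see also Shulman's~\cite{Shulman}]\label{recstreet}
A family of morphisms into an object $B$ of a 2-category \dfn{covers} $B$ if every fully faithful morphism into $B$ through which they all factor, up to isomorphism, is an equivalence. A \dfn{2-site} $(\C,J)$ is a small 2-category with a Grothendieck topology. Its sieves are the sets of 1-cells closed under precomposition and isomorphism, seen as full subpresheaves of representables. A \dfn{Grothendieck 2-topos} is a 2-category biequivalent to the 2-category $\St(\C,J)$ of stacks on a 2-site. We use three facts.
\begin{enumerate}[label=(S\arabic*)]
\item The inclusion of stacks in presheaves has a left exact left adjoint $a$, and $a$ inverts a sieve if and only if the sieve is in $J$.
\item Every Grothendieck 2-topos has a site with finite limits.
\item A 2-category with essentially small hom-categories is a Grothendieck 2-topos if and only if it has finite limits, disjoint stable small coproducts, stable factorizations into a cover and a fully faithful morphism, effective congruences, and a set of objects that covers every object.
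\end{enumerate}

A morphism $u\colon A\to B$ of presheaves is \dfn{locally surjective} if, for each $y\in B(c)$, the 1-cells $f$ such that $f^*y$ is in the essential image of $u$ form a covering sieve. Locally surjective families, and locally full and locally faithful morphisms, are defined in the same way. A \dfn{local equivalence} has all three properties. Applying (S1) to the pullbacks of the full image to representables, we see that a family is locally surjective if and only if $a$ sends it to a cover.

It follows that $a$ inverts exactly the local equivalences. Indeed $u$ is locally full when $A^{\two}\to u/u$ is locally surjective, and locally faithful when the diagonal from $A^{\two}$ to the object of parallel pairs identified by $u$ is locally surjective. In a finitely complete 2-category, $u$ is an equivalence if and only if $u$ and these two morphisms are covers.
\end{rec}

\begin{defne}\label{defequiv}
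A \dfn{localic 2-category} $\HH$ is a 2-category internal to locales. We write $H_k$ for its locale of $k$-cells, $s,t\colon H_1\to H_0$ for source and target, $e$ for identities and $\mu$ for the composition of 1-cells. Maps from a locale $X$ into $\HH$ form a 2-category $\HH(X)$. Let $\int\HH$ be the 2-category whose objects are the pairs $(X,N)$ with $N\in\HH(X)$. A 1-cell $(X,N)\to(Y,N')$ is a map $g\colon Y\to X$ with a 1-cell $\varphi\colon g^*N\to N'$, and the 2-cells between 1-cells with the same $g$ are those of $\HH(Y)$.

An \dfn{equivariant stack} on $\HH$ is a pseudofunctor $F\colon\int\HH\to\Cat$ such that each $F_N\colon U\mapsto F(U,N|_U)$ is a stack on $X$ and each $g^*F_N\to F_{g^*N}$ is an equivalence. With pseudonatural transformations and modifications, they form a 2-category $\St(\HH)$. We write $\varphi x$ for $F(1,\varphi)(x)$, and $F_0$ for the stack on $H_0$ attached to the generic object.
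\end{defne}

\begin{rem}\label{remequiv}
Every cell of $\HH(X)$ is uniquely an inverse image of the generic one. So $F$ amounts to the expected data: the stack $F_0$, an action $s^*F_0\to t^*F_0$ over $H_1$, a transformation over $H_2$, and unit and composition isomorphisms satisfying the axioms of a pseudofunctor.

The 2-functor $F\mapsto F_0$ reflects equivalences. Inverse images of stacks preserve finite limits, small colimits and full images. Hence all three exist in $\St(\HH)$ and are computed in stacks on each locale. In particular the covers in $\St(\HH)$ are the families that are locally surjective on $H_0$.
\end{rem}

\begin{defne}
An \dfn{ionad} $\XX$ is a locale $|\XX|$ with a left exact comonad on $\Sh|\XX|$ whose category of coalgebras $\Sh(\XX)$ is a Grothendieck topos. Equivalently, it is a geometric surjection $\Sh|\XX|\to\Sh(\XX)$. We call the coalgebras \dfn{$\XX$-sheaves} and their morphisms \dfn{continuous}. A morphism $f\colon\XX\to\YY$ is a map of locales with a lifting of $f^*$ to a functor $\Sh(\YY)\to\Sh(\XX)$.
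\end{defne}

The bounded ionads of~\cite{Garner} are those with $|\XX|$ discrete. We identify locales with the ionads whose comonad is the identity. A morphism from a locale to $\YY$ is just a map into $|\YY|$, and a morphism from $\XX$ to a locale is determined by its underlying map. We will often use the following elementary property of coalgebras: a map between $\XX$-sheaves is continuous if its composites with a jointly epimorphic family of continuous maps are continuous.

\begin{cons}\label{generated}
Let $D$ be a diagram of sheaves on a locale $X$, indexed by a small graph, and let $\mathcal B$ be the free finitely complete category on that graph. Extend $D$ to a left exact functor on $\mathcal B$, and let $J_D$ consist of the sieves that it sends to epimorphic families. Then $\Sh(X)\to\Sh(\mathcal B,J_D)$ is a surjection. We call it the ionad $\XX$ \dfn{generated by $D$}. The universal property of sheaves on a site and the description of their subobjects give the following.
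\begin{enumerate}[label=(G\arabic*)]
\item A morphism $\YY\to\XX$ is a map $f\colon|\YY|\to X$ with a lifting of the diagram $f^*D$ to $\Sh(\YY)$.
\item Every $\XX$-sheaf is covered by objects of $\mathcal B$, and every subobject in $\Sh(\XX)$ of an object of $\mathcal B$ is covered by morphisms of $\mathcal B$.
\item For maps of locales $f,g\colon Y\to X$, an isomorphism $f^*D\cong g^*D$ extends uniquely to an isomorphism $f^*W\cong g^*W$ natural in $W\in\Sh(\XX)$.
\end{enumerate}
Every ionad is generated by a site of its topos. By (G1), two ionads over a locale have a pullback: it is generated, on the pullback of the underlying locales, by the inverse images of their generating diagrams.
\end{cons}

\begin{defne}\label{defionadic}
An \dfn{ionadic 2-category} $\GG$ is a category $\GG_1\rightrightarrows G_0$ internal to ionads such that $G_0$ is a locale. We write $\GG^{(2)}=\GG_1\times_{G_0}\GG_1$, and $|\GG|$ for the underlying localic category.

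Let $F\in\St|\GG|$, $x\in F_0(U)$ and $y\in F_0(U')$. The \dfn{hom-sheaf} $[x,y]_F$ is the sheaf on $|\GG_1|$, supported on $s^{-1}U\cap t^{-1}U'$, of morphisms $\varphi x\to y$, where $\varphi$ is the generic 1-cell. The composite of $k\colon\varphi x\to y$ and $l\colon\psi y\to z$ is $l\circ\psi(k)$. This defines maps
\begin{equation}\label{comp}
\mathrm{pr}_1^*[x,y]_F\times\mathrm{pr}_2^*[y,z]_F\longrightarrow\mu^*[x,z]_F .
\end{equation}
An \dfn{equivariant stack} on $\GG$ is an $F\in\St|\GG|$ with a structure of $\GG_1$-sheaf on each $[x,y]_F$, such that the maps~\eqref{comp} are continuous on $\GG^{(2)}$. A morphism is a morphism in $\St|\GG|$ that is continuous on hom-sheaves, and a 2-cell is any 2-cell in $\St|\GG|$. We obtain a 2-category $\St(\GG)$.
\end{defne}

Pulling~\eqref{comp} back along the two degeneracies $\GG_1\to\GG^{(2)}$ shows that composition with morphisms of $F_0$ is continuous, and that the structures are compatible with restriction of $x$ and $y$. So structures can be specified, and continuity checked, on any locally surjective family of sections of $F_0$.

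\begin{exampl}
If $\GG_1$ is a locale then $\St(\GG)=\St|\GG|$. At the other extreme, a small category gives an ionad on its set of objects, whose topos is that of presheaves of sets. A small 2-category $\mathcal A$ thus gives an ionadic one, with $\GG_1$ coming from the category of 1-cells and 2-cells. By the Yoneda lemma, presheaf structures on the sets of morphisms $\varphi x\to y$, natural in $x$ and $y$, amount to an action of the 2-cells. Continuity of~\eqref{comp} is naturality of the composition constraints. So $\St(\GG)$ is the 2-category of pseudofunctors $\mathcal A\to\Cat$.
\end{exampl}

\begin{prop}\label{colimits}
Let $\GG$ be an ionadic 2-category. Then $\St(\GG)$ has finite limits and small colimits. The 2-functor $F\mapsto F_0$ preserves them and reflects equivalences.
\end{prop}
\begin{proof}
An invertible continuous map has a continuous inverse, so equivalences are reflected. The hom-sheaves of a finite product, an iso-comma object or a cotensor with $\two$ are finite limits of the given hom-sheaves along continuous maps. This lifts finite limits from $\St|\GG|$.

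Let $F$ be a weighted colimit, in $\St|\GG|$, of a diagram of objects $F^i$ of $\St(\GG)$. The hom-sheaves of $F^i$ form a distributor in the topos $\Sh(\GG_1)$. Its collage is a stack $Q^i$ on that topos, with a morphism to $\two$ whose fibres are $s^*F^i_0$ and $t^*F^i_0$. The inverse image of $Q^i$ on $|\GG_1|$ is the mapping cylinder of the action of $F^i$. Let $Q$ be the colimit of the $Q^i$. Taking the fibre over either object of $\two$ preserves colimits in $\Cat/\two$, being a change of base along a fibration or an opfibration. By (S1) the same holds for stacks, so the fibres of $Q$ are $s^*F_0$ and $t^*F_0$. Mapping cylinders are colimits, so the inverse image of $Q$ on $|\GG_1|$ is the mapping cylinder of the action of $F$. The hom-objects of $Q$ therefore make each $[x,y]_F$ a $\GG_1$-sheaf. Restriction, composition with morphisms of $F_0$, and the maps induced by the coprojections $h\colon F^i\to F$ are continuous.

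The coprojections are jointly locally surjective, so in the remaining checks we may assume $x=h(x')$. Locally on $|\GG_1|$, the object $\varphi x'$ is isomorphic to a section $y'$ of $F^i_0$. Hence the continuous maps
\begin{equation}\label{cover}
[x',y']_{F^i}\times t^*\mathrm{Hom}(h(y'),y)\longrightarrow[x,y]_F,\qquad(k,v)\longmapsto v\circ h(k)
\end{equation}
are jointly epimorphic. Given also $l\in[y,z]_F$, use~\eqref{cover} again to write the composite of $v$ and $l$ as $w\circ h(l')$. The composite of $v\circ h(k)$ and $l$ is then $w\circ h(l'\circ\psi(k))$, which is continuous in $(k,l',w)$. So $F\in\St(\GG)$. Finally~\eqref{cover} shows that a morphism out of $F$ is continuous if its composites with the coprojections are. Thus $F$ is the colimit in $\St(\GG)$.
\end{proof}

\begin{teor}\label{converse}
For every ionadic 2-category $\GG$, the 2-category $\St(\GG)$ is a Grothendieck 2-topos.
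\end{teor}
\begin{proof}
We check (S3). Full images inherit their hom-sheaves from the codomain, so factorizations are computed on $G_0$. The other exactness axioms say that certain morphisms, built from finite limits and colimits, are equivalences. They hold by Proposition~\ref{colimits}, since they hold for stacks on $G_0$.

It remains to find generators. Call \emph{presentation} the following data: a sheaf $O$ on $G_0$; a $\GG_1$-sheaf $B$ with a continuous map to $s^*O\times t^*O$; identities $O\to e^*B$ and a continuous composition over $\GG^{(2)}$, associative and unital; a subsheaf $I\subseteq B$ on $|\GG_1|$ that contains the identities and is closed under composition. We require $I\to s^*O$ to be epimorphic and the elements of $I$ to be cocartesian. The latter means that $(u,v)\mapsto(u,vu)$ is an isomorphism $\mathrm{pr}_1^*I\times_O\mathrm{pr}_2^*B\to\mathrm{pr}_1^*I\times_O\mu^*B$.

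A presentation yields an equivariant stack: complete the category $e^*B\rightrightarrows O$ to a stack, and let $I$ define the action. Maps preserving all the data yield morphisms in $\St(\GG)$. Every $F$ arises in this way, with $O$ the coproduct of the domains of the local sections of $F_0$, with $B$ the coproduct of the hom-sheaves, and with $I$ the invertible elements.

The category of presentations is obtained from Grothendieck topoi by products, inserters, equifiers and inverters, using functors that preserve filtered colimits. Such limits of accessible categories are accessible, by Makkai and Par\'e's~\cite{MP}, and filtered colimits are computed on the underlying sheaves. So every presentation is a filtered colimit of members of a fixed set. The corresponding equivariant stacks cover every object of $\St(\GG)$.
\end{proof}

\section{The localic 2-category of models}\label{secmodels}

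In this section and the next, $(\C,J)$ is a 2-site with finite limits; by (S2) this loses no generality. A model ought to be a left exact pseudofunctor on $\C$ that preserves covers. We describe it by its category of elements with the cocartesian arrows marked, in the spirit of the marked conical limits of Street's~\cite{Street0} and Mesiti's~\cite{Mes1}. Pseudonatural transformations then become strict homomorphisms.

\begin{defne}
A \dfn{structure} $N$ over a locale $X$ has a sheaf $N_c$ of \emph{objects of sort $c$} for each $c\in\C$, and a sheaf $N_f\to N_c\times N_d$ of \emph{arrows over $f$} for each $f\colon c\to d$. It also has relations interpreting the \dfn{atoms}
\[
u=u',\qquad u=1_n,\qquad w=v\circ u,\qquad u'=u\cdot\lambda,\qquad u\text{ is marked}.
\]
The first is equality of parallel arrows over the same 1-cell. The next two are typed as in a category over $\C$. In the fourth, $\lambda\colon f'\Rightarrow f$ is a 2-cell, and $u$ and $u'$ are parallel arrows over $f$ and $f'$. Arrows over identities are \emph{vertical}.

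A \dfn{condition} $p$ is a set of object variables with sorts, a set of arrow variables between them lying over given 1-cells, and a set of atoms in these variables. No equations between objects are allowed. A \dfn{realization} of $p$ in $N$ assigns sections to the variables so that the atoms hold. A \dfn{substitution} $p\to q$ is a map of variables that preserves types and sends atoms to atoms.
\end{defne}

A pseudofunctor $T\colon\C\to\Cat$ gives a structure $\el T$ in sets. Its objects of sort $c$ are those of $T(c)$. An arrow $n\to m$ over $f$ is a morphism $T(f)(n)\to m$, and it is marked if it is invertible. The 2-cells act by precomposition. For $T=\C(d,-)$ we find the lax slice under $d$.

A morphism $r\to r'$ of realizations is a family of vertical arrows $r(n)\to r'(n)$ that commutes with the arrow variables. We write $\real{p}{\el T}$ for the resulting category. Atoms are invariant under conjugation by vertical isomorphisms, so restriction along an inclusion $p\subseteq q$ is an isofibration. Morphisms between realizations of $p$ are themselves the realizations of a condition $p\otimes\two$.

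\begin{prop}\label{limits}
For each finite condition $p$ there are an object $c_p$ and a realization $\gamma_p$ of $p$ in the lax slice under $c_p$ that induce equivalences $\C(d,c_p)\simeq\real{p}{\el\C(d,-)}$. Moreover:
\begin{enum}
\item for each $h\colon d\to c_p$ there is a finite condition $p[h]\supseteq p$ with $c_{p[h]}\simeq d$ over $c_p$;
\item given finite $p\subseteq q$ and a substitution from $p$ to a finite $p'$, let $q'$ be obtained by adjoining to $p'$ a fresh copy of $q\setminus p$; then $c_{q'}\simeq c_{p'}\times_{c_p}c_q$.
\end{enum}
\end{prop}
\begin{proof}
Form the product of the sorts of the object variables. Then take an inserter for each arrow variable, an equifier for each equation and an inverter for each marking. This gives $c_p$.

For (i), $h$ corresponds to 1-cells $h_n$ out of $d$ and to 2-cells $h_u\colon fh_n\Rightarrow h_m$, for $u\colon n\to m$ over $f$. Adjoin to $p$ an object variable $z$ of sort $d$, marked arrow variables $k_n\colon z\to n$ over $h_n$, and variables $w_u$ with $w_u=u\circ k_n$ and $w_u=k_m\cdot h_u$. A realization in $\el T$ is determined by the value of $z$ up to a unique compatible isomorphism. Its restriction to $p$ is isomorphic to the image of $h$, so the atoms of $p$ impose nothing further. Hence $\real{p[h]}{\el T}\simeq T(d)$.

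For (ii), the realizations of $q'$ form a strict pullback along an isofibration.
\end{proof}

\begin{defne}\label{defmodel}
A structure $N$ is a \dfn{model} if it satisfies the following axioms.
\begin{enumerate}[label=(E)]
\item Let $p\subseteq q_i$ be finite conditions such that the $c_{q_i}\to c_p$ generate a covering sieve. Then every local realization of $p$ in $N$ extends locally to a realization of some $q_i$.
\end{enumerate}
\end{defne}

\begin{cons}\label{transfer}
Suppose that every realization of $p$ in every lax slice extends to $q\supseteq p$. Then $c_q\to c_p$ has a section up to isomorphism, so by (E) the same extension property holds locally in every model $N$. This transfers the elementary properties of lax slices to models. Composition, identities and the action of 2-cells are operations satisfying the usual laws, and they make $N$ a sheaf of categories over $\C$. Marked arrows with a given source over a given 1-cell exist locally, and they are exactly the cocartesian arrows. In particular the realizations of $p$ form a sheaf of categories $\real{p}{N}$.

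Let $\wt N(c)$ be the stack completion of the category of vertical arrows of sort $c$. The usual passage from an opfibration to a pseudofunctor, carried out locally, gives a pseudofunctor $\wt N\colon\C\to\St(X)$. A 1-cell acts by taking targets of marked arrows, and a 2-cell $\lambda$ acts by factoring $u\cdot\lambda$, for $u$ marked, through a marked arrow.

Applying $\wt N$ to the cone $\gamma_p$ gives a morphism
\begin{equation}\label{lex}
\wt N(c_p)\longrightarrow\text{the stack completion of }\real{p}{N},
\end{equation}
pseudonatural in $p$ and $N$. It is an equivalence. Indeed, if $p\subseteq q$ and $c_q\to c_p$ is an equivalence, then $\real{q}{N}\to\real{p}{N}$ is a local equivalence, because surjectivity, fullness and faithfulness are extension properties that hold in lax slices. Now apply this to $p\subseteq p[1]\supseteq\{z\}$.
\end{cons}

\begin{cons}\label{names}
Fix an infinite set $S$ at least as large as the set of 2-cells of $\C$. Take a copy of $S$ of \emph{object names} for each sort. Take a copy of $S$ of \emph{arrow names} for each 1-cell $f\colon c\to d$ and each pair of object names of sorts $c$ and $d$. A \dfn{named model} is a model with an embedding of each $N_c$ in the constant sheaf of names of sort $c$, and with a local section of the right type for each arrow name, such that these sections cover the $N_f$.

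Let $P$ be the poset of finite conditions whose variables are names, ordered by reverse inclusion. Named models over $X$ correspond to maps from $X$ to a locale $M_0$. Its frame has generators $U_p$ for $p\in P$, where $U_p$ says that the names in $p$ are defined and satisfy the atoms of $p$. The relations are $U_\emptyset=1$, $U_p\cap U_q=U_{p\cup q}$ and
\begin{equation}\label{relations}
U_{\rho p}\ \leq\ \bigvee_{i,\rho'}U_{\rho'q_i}.
\end{equation}
Here $p\subseteq q_i$ are as in (E), $\rho$ assigns names to the variables of $p$, and $\rho'$ ranges over the extensions of $\rho$ to $q_i$. These relations force the atom $u=u'$ to be a congruence, and $N_f$ is recovered as the quotient. A named model $X\to U_p$ has a \dfn{tautological realization} $\tau_p$ of $p$.

A \emph{homomorphism} $\varphi\colon N\to N'$ preserves sorts, sources, targets and relations, but not necessarily names. A 2-cell $\alpha\colon\varphi\Rightarrow\psi$ is a natural transformation with vertical components. Homomorphisms are classified by a locale $M_1$, whose frame is generated by the $s^{-1}U_p$, the $t^{-1}U_p$ and the opens $\{\varphi(x)=y\}$ for names $x,y$. The 2-cells are classified by a locale $M_2$, with further generators $\{\alpha_n=u\}$. We obtain a localic 2-category $\MM$.

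For a condition $p$, let $E_p\colon\int\MM\to\Cat$ send $(X,N)$ to the category of global realizations of $p$ in $N$. If $p$ is finite, completing to a stack on each locale gives $\wt E_p\in\St(\MM)$. Construction~\ref{transfer} gives a pseudofunctor
\[
\Phi\colon\C\to\St(\MM),\qquad(\Phi c)_N=\wt N(c),
\]
and equivalences $\Phi c_p\simeq\wt E_p$.
\end{cons}

\begin{prop}\label{renaming}
Let $N$ be a named model over $X$ and let $p\in P$.
\begin{enum}
\item Given finitely many global objects of $N$, no two of which agree anywhere, and finitely many arrows between them, we can rename $N$ so that they carry prescribed distinct names of matching types.
\item For each realization $r$ of $p$ in $N$ there are a named model $N^r\colon X\to U_p$, homomorphisms $\kappa\colon N^r\to N$ and $i\colon N\to N^r$, and an invertible 2-cell $i\kappa\cong1$ sent by $\kappa$ to the identity, such that $\kappa i=1$ and $\kappa\tau_p=r$.
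\item Let $\varphi\colon N\to N'$ with $N,N'$ in $U_p$, and let $\iota\colon\varphi\tau_p\to\tau_p$ be invertible. Then there is an invertible $\alpha\colon\varphi\Rightarrow\varphi'$ with $\varphi'\tau_p=\tau_p$ and $\alpha\tau_p=\iota$.
\end{enum}
\end{prop}
\begin{proof}
(i) The locale $X$ is a disjoint union of opens on which the names of the given objects are constant. On each of them, permute the object names. Then free the prescribed arrow names, using bijections of $S$ with cofinite subsets, and let them denote the given arrows.

(ii) Adjoin to $N$ a new copy of $r(n)$ for each object name $n$ in $p$. Let $\kappa$ send each copy to its original, and pull back arrows and relations along $\kappa$. The result satisfies (E), since extensions found in $N$ lift along $\kappa$, and it can be named since $S$ is infinite. The realization $r$ lifts to the copies. Now apply (i).

(iii) Equality of objects is decidable in a named model. So we can put $\varphi'(n)=n$ and $\alpha_n=\iota_n$ for $n$ in $p$, and $\varphi'(n)=\varphi(n)$ and $\alpha_n=1$ otherwise. Define $\varphi'$ on arrows by conjugation.
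\end{proof}

From now on, a statement holds \emph{after enlarging $p$} if it holds for a family of $q\supseteq p$ in $P$ such that the $U_q$ cover $U_p$. These families form a topology on $P$, whose stacks are the stacks on $M_0$. We write $b$ for the associated stack functor, and $\pi\colon P\to\C$ for the pseudofunctor $p\mapsto c_p$.

\begin{prop}\label{tightnbhd}
Let $Z$ be one of $M_1$, $M_1\times_{M_0}M_1$ and $M_2$, with identity section $e\colon M_0\to Z$. Let $Z_p\subseteq Z$ be the open where all the models lie in $U_p$, all the homomorphisms preserve $\tau_p$, and the 2-cell is the identity on $\tau_p$. If $W\subseteq Z$ is open and $U_p\leq e^{-1}W$, then $Z_p\leq W$ after enlarging $p$.
\end{prop}
\begin{proof}
We show that $e^{-1}W$ is covered by the $U_q$ with $Z_q\leq W$. This property passes to joins and finite meets, so it suffices to treat the generators. It is clear for inverse images of the $U_q$. The inverse image along $e$ of $\{\varphi(x)=y\}$ or $\{\alpha_n=u\}$ is either empty or equal to $U_q$, where $q$ consists of the object name $x=y$, or of the atom $x=y$, or of the atom $u=1_n$, with the names involved. In each case $Z_q\leq W$.
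\end{proof}

\begin{prop}\label{generic}\leavevmode
\begin{enum}
\item A sieve $\Sigma$ on $c_p$ is in $J$ if and only if $U_p$ is covered by the $U_q$ with $q\supseteq p$ and $c_q\to c_p$ in $\Sigma$.
\item The functors $\C(c_p,c)\to(\Phi c)_0(U_p)$ given by $f\mapsto(\Phi f)(\tau_p)$ induce an equivalence $b\pi^*\C(-,c)\simeq(\Phi c)_0$.
\end{enum}
\end{prop}
\begin{proof}
(i) If $\Sigma$ is in $J$, apply~\eqref{relations} to the conditions $p[h]$ with $h\in\Sigma$. For the converse, call a sieve $\Lambda$ on $p$ in $P$ \emph{dense} if, for every $p'\supseteq p$, the morphisms $c_q\to c_{p'}$ with $p'\subseteq q\in\Lambda$ generate a sieve in $J$. Dense sieves form a topology on $P$: stability holds by definition, and transitivity follows from that of $J$. The relations~\eqref{relations} generate dense sieves, as one sees by choosing $\rho'$ with fresh values and using Proposition~\ref{limits}(ii). So every cover in $M_0$ is dense. Taking $p'=p$ gives the claim.

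(ii) By~\eqref{lex}, the functors send the component of $\gamma_p$ at a name to the section with that name. Every object and every arrow of the generic model locally has a name. This gives local surjectivity, and local fullness between components $\gamma_p(n)$ and $\gamma_p(m)$. If two names $u,u'$ agree on $U_p$, then $U_p=U_{p\cup\{u=u'\}}$, so $\gamma_p(u)=\gamma_p(u')$ after enlarging $p$.

It remains to reduce to this case. Take $f,f'\colon c_p\to c$, possibly with two 2-cells $f\Rightarrow f'$. Let $p'$ be $p$ with a fresh name for each of these cells. The cells define a section $h\colon c_p\to c_{p'}$ of the projection, so $c_{p'[h]}\to c_p$ is an equivalence. By~\eqref{relations}, after enlarging $p$ the given cells are isomorphic to components of $\gamma_p$.
\end{proof}

\begin{prop}\label{criterion}
Let $\D$ be a cocomplete 2-category with essentially small hom-categories. Let $(-)_0\colon\D\to\St(M_0)$ preserve colimits and reflect equivalences, and let $\Phi\colon\C\to\D$ lift the pseudofunctor $c\mapsto(\Phi c)_0$ of Construction~\ref{names}. Suppose that for each $F\in\D$ evaluation at $\tau_p$,
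\[
\D(\Phi c_p,F)\longrightarrow F_0(U_p),
\]
is a local equivalence of presheaves on $P$. Then $\D$ is biequivalent to $\St(\C,J)$.
\end{prop}
\begin{proof}
Let $L$ be the cocontinuous extension of $\Phi$ to presheaves, with right adjoint $RF=\D(\Phi-,F)$. The unit followed by evaluation at $\tau_p$ gives $b\pi^*A\to(LA)_0$, pseudonaturally in $A$. Both sides preserve colimits, so this is an equivalence by Proposition~\ref{generic}(ii).

Under this equivalence, the image under $(-)_0$ of the counit $LRF\to F$ is induced by evaluation, by a triangle identity. So the counit is an equivalence, and $R$ identifies $\D$ with the presheaves that are local for the morphisms inverted by $L$. Now $L$ inverts $u$ if and only if $\pi^*u$ is a local equivalence on $P$. Every object of $\C$ is equivalent to some $c_p$, so by Proposition~\ref{generic}(i) this happens if and only if $u$ is a local equivalence for $J$. Hence $L$ and $a$ invert the same morphisms.
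\end{proof}

\section{The representation theorem}\label{secrep}

We now discard the locale $M_2$ and make $M_1$ into an ionad. The two steps of the proof are that lax slices are small neighbourhoods in this ionad (Proposition~\ref{laxnbhd}), and that morphisms out of $\wt E_p$ are sections over a lax slice (Proposition~\ref{slice}).

\begin{cons}\label{consionad}
For a homomorphism $\varphi\colon N\to N'$, let $B^\varphi$ be the sheaf of triples $(n,m,k)$ with $k\colon\varphi(n)\to m$ an arrow of $N'$. It is a distributor between the sheaves of categories $N$ and $N'$, and its elements are labelled by the 1-cells of $\C$ over which they lie. If $N$ and $N'$ are morphisms of ionads $\XX\to M_0$, they are categories in $\Sh(\XX)$. A \dfn{continuous homomorphism} between them is a homomorphism with a structure of $\XX$-sheaf on $B^\varphi$ for which the projections, the labelling and the two actions are continuous.

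Continuous homomorphisms are classified by an ionad $\GG_1$ on $M_1$. To see this, let $B_f(n,m)_{p,q}$ be the sheaf of arrows $\varphi(n)\to m$ over $f$, supported on $s^{-1}U_p\cap t^{-1}U_q$, for names $n$ in $p$ and $m$ in $q$. Consider the diagram whose vertices are these sheaves and the opens $s^{-1}U_p$ and $t^{-1}U_q$. Its edges are the inclusions given by enlarging $p$ and $q$, and the maps $k\mapsto k\circ\varphi(u)$ and $k\mapsto v\circ k$ for names $u$ in $p$ and $v$ in $q$. We let $\GG_1$ be generated by this diagram, and apply (G1).

For composable homomorphisms, the Yoneda lemma gives $B^{\psi\varphi}\cong B^\psi\otimes_{N'}B^\varphi$. If $\varphi$ and $\psi$ are continuous, we form the tensor product in $\Sh(\XX)$ and so make $\psi\varphi$ continuous. This is the only structure for which the epimorphism $B^\psi\times_{N'}B^\varphi\to B^{\psi\varphi}$ is continuous. It follows that composition is associative, unital and natural in $\XX$. We obtain an ionadic 2-category $\GG=(\GG_1\rightrightarrows M_0)$.
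\end{cons}

\begin{cons}
Let $p$ be finite, and let $r,r'$ be local realizations of $p$ in the generic model. The hom-sheaf $[r,r']$ consists of the morphisms of realizations $\varphi r\to r'$. It is a finite limit of fibres of $B^\varphi$ along continuous maps, so it is a $\GG_1$-sheaf. Composition is continuous by Construction~\ref{consionad}. Thus $\wt E_p\in\St(\GG)$, and the restrictions $\wt E_q\to\wt E_p$ are morphisms of $\St(\GG)$.

If $p$ is a single object variable, we find $\Phi c\in\St(\GG)$. If $q$ is a single marked arrow over $f\colon c\to d$, then $\Phi f$ is the inverse of the equivalence $\wt E_q\to\Phi c$ followed by $\wt E_q\to\Phi d$. So $\Phi$ lifts to a pseudofunctor $\C\to\St(\GG)$.

For $p\in P$ we put
\[
V_p=[\tau_p,\tau_p]\in\Sh(\GG_1),\qquad V^{(2)}_p=\mathrm{pr}_1^*V_p\times\mathrm{pr}_2^*V_p\in\Sh(\GG^{(2)}).
\]
An element of $V_p$ over $\varphi$ is a morphism $\iota\colon\varphi\tau_p\to\tau_p$, not necessarily invertible. So $V_p\rightrightarrows U_p$ is the lax slice of models under $p$, restricted to tautological realizations. There are continuous maps $V_q\to V_p$ for $q\supseteq p$, and identity sections $1_p\in(e^*V_p)(U_p)$.
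\end{cons}

\begin{prop}\label{laxnbhd}
For a $\GG_1$-sheaf $W$, let $\Gamma W$ be the sheaf on $M_0$ associated with $p\mapsto\Sh(\GG_1)(V_p,W)$. Then evaluation at $1_p$ is an isomorphism $\ev\colon\Gamma W\to e^*W$. The same holds for $\GG^{(2)}$, the $V^{(2)}_p$ and the identity section of $\GG^{(2)}$.
\end{prop}
\begin{proof}
We first define a section $\delta\colon e^*W\to\Gamma W$ of $\ev$ when $W$ is a vertex of the generating diagram. For $s^{-1}U_p$ and $t^{-1}U_p$ we use the unique maps from $V_p$. For $W=B_f(n,m)_{p,q}$, a section of $e^*W$ is locally a name $u\colon n\to m$. Take $p'\supseteq p\cup q$ containing $u$, and let $\delta(u)$ be the germ of the continuous map
\[
V_{p'}\longrightarrow W,\qquad\iota\longmapsto u\circ\iota_n=\iota_m\circ\varphi(u).
\]
Atoms of $p'$ hold in both the source and the target of $\varphi$. Adding the atom $u=u'$ to $p'$ shows that $\delta$ is well defined. Adding an atom $w=v\circ u$ or $w=u\circ v$, and using the first or the second formula, shows that $\delta$ commutes with the edges of the diagram.

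Both $e^*$ and $\Gamma$ are left exact. So $\delta$ extends to a section of $\ev$ that is natural on the category $\mathcal B$ of Construction~\ref{generated}. The sheaf $V_p$ is given by an object of $\mathcal B$, namely the equalizer in $s^{-1}U_p\times t^{-1}U_p\times\prod_nB_1(n,n)_{p,p}$ that expresses $u\circ\iota_n=\iota_m\circ\varphi(u)$. Since $\delta(1_n)$ is the germ of $\iota\mapsto\iota_n$, the section $\delta(1_p)$ is the germ of the identity of $V_p$.

Now let $W$ be arbitrary. It is covered by objects of $\mathcal B$, and $e^*$ preserves epimorphic families, so $\ev$ is an epimorphism. Suppose that continuous maps $k,k'\colon V_p\to W$ agree at $1_p$. By (G2), their equalizer is covered by morphisms $g\colon W'\to V_p$ of $\mathcal B$. So locally $1_p=g(x)$ for such a $g$ and a section $x$ of $e^*W'$. By naturality, $g\circ\delta(x)=\delta(1_p)$ is the germ of the identity. As $kg=k'g$, the germs of $k$ and $k'$ are equal.

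The ionad $\GG^{(2)}$ is generated by the two inverse images of the diagram. Define $\delta$ on them through the projections $V^{(2)}_p\to\mathrm{pr}_i^*V_p$, and argue in the same way.
\end{proof}

For $F\in\St(\GG)$, let $D_p(F)$ be the following category. An object is a pair $(x,\theta)$, with $x\in F_0(U_p)$ and $\theta\colon V_p\to[x,x]_F$ a continuous map that preserves identities, composition and invertible elements. A morphism $(x,\theta)\to(x',\theta')$ is a morphism $v\colon x\to x'$ with $v\circ\theta(\iota)=\theta'(\iota)\circ\varphi(v)$.

\begin{prop}\label{slice}
Evaluation at $\tau_p$ is an equivalence $\St(\GG)(\wt E_p,F)\to D_p(F)$.
\end{prop}
\begin{proof}
We ignore continuity at first. Let $\el E_p$ and $\el F$ be the Grothendieck constructions over the category $\int|\GG|$. Since $F$ is a stack on each locale, a morphism $\wt E_p\to F$ in $\St|\GG|$ amounts to a functor $\sigma\colon\el E_p\to\el F$ over the base that preserves cocartesian arrows.

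Let $\mathcal T\subseteq\el E_p$ be the full subcategory on the tautological realizations. Its objects are uniquely inverse images of the generic one over $U_p$. Its arrows over a fixed locale are uniquely inverse images of the generic one over the \'etale space of $V_p$. So functors $\mathcal T\to\el F$ over the base that preserve cocartesian arrows correspond to pairs $(x,\theta)$ as above, without the continuity of $\theta$. Vertical transformations correspond to morphisms of pairs.

By Proposition~\ref{renaming}(ii), each $(X,N,r)$ is a retract of $(X,N^r,\tau_p)$, through cocartesian arrows over $i$ and $\kappa$. A functor on $\mathcal T$ as above sends the resulting idempotent to a cocartesian idempotent over $i\kappa$. Factor the latter as $\bar\imath\bar\kappa$, with $\bar\kappa$ and $\bar\imath$ cocartesian over $\kappa$ and $i$. Then $\bar\kappa\bar\imath$ is cocartesian over an identity, hence invertible, and $(\bar\kappa\bar\imath)^3=(\bar\kappa\bar\imath)^2$. So $\bar\kappa\bar\imath=1$, and the idempotent splits over the given splitting. The functor therefore extends to $\el E_p$ over the base, and vertical transformations extend uniquely. The extension sends an arrow $k$ between two such retracts to
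\begin{equation}\label{extension}
\sigma(k)=\bar\kappa'\circ\sigma(i'k\kappa)\circ\bar\imath ,
\end{equation}
so it preserves cocartesian arrows.

If $\sigma$ is continuous then so is $\theta$, its effect on $[\tau_p,\tau_p]$. Conversely, let $\theta$ be continuous, and let $r$ and $r'$ be realizations over opens $U$ and $U'$ of $M_0$. The maps $\kappa,i\colon U\to M_1$ and $\kappa',i'\colon U'\to M_1$ are morphisms into $\GG_1$, because their domains are locales. For the same reason, the cocartesian arrows over them are continuous sections. Pull all this back along $s$ and $t$ to the restriction $\XX$ of $\GG_1$ to $s^{-1}U\cap t^{-1}U'$. Then $\psi=i'\varphi\kappa$ is a morphism $\XX\to\GG_1$ with $\kappa'\psi i=\varphi$. Formula~\eqref{extension} expresses the effect of $\sigma$ on hom-sheaves as
\[
[r,r']\longrightarrow\psi^*V_p\xrightarrow{\ \psi^*\theta\ }\psi^*[x,x]_F\longrightarrow[\sigma r,\sigma r']_F .
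\]
The outer maps compose with continuous sections, so all three maps are continuous.
\end{proof}

\begin{teor}\label{rep}
The 2-categories $\St(\C,J)$ and $\St(\GG)$ are biequivalent. Hence every Grothendieck 2-topos is the 2-category of equivariant stacks on an ionadic 2-category.
\end{teor}
\begin{proof}
By Propositions~\ref{colimits}, \ref{criterion} and~\ref{slice}, it suffices to show that the forgetful functors $D_p(F)\to F_0(U_p)$ form a local equivalence on $P$. They are faithful.

Let $(x,\theta)$ and $(x',\theta')$ be objects, and let $v\colon x\to x'$. The maps $\iota\mapsto v\circ\theta(\iota)$ and $\iota\mapsto\theta'(\iota)\circ\varphi(v)$ are continuous and agree at $1_p$. By Proposition~\ref{laxnbhd} they agree after enlarging $p$. This is local fullness.

Let $x\in F_0(U_p)$. Its identity is a section of $e^*[x,x]_F$. By Proposition~\ref{laxnbhd}, after enlarging $p$ there is a continuous $\theta\colon V_p\to[x,x]_F$ that preserves identities. Preservation of composition is an equality of two continuous maps $V^{(2)}_p\to\mu^*[x,x]_F$. They agree at the identity section, so they agree after enlarging $p$ again.

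It remains to arrange that $\theta$ preserves invertible elements. Over $Z_p\subseteq M_1$ the sheaf $V_p$ has the section $\iota=1$. The locus where $\theta(1)$ is invertible is open and contains the identity section over $U_p$. By Proposition~\ref{tightnbhd}, after enlarging $p$ it contains $Z_p$.

Now let $\iota$ be an invertible element of $V_p$ over some $\varphi\colon X\to M_1$. Take $\alpha\colon\varphi\cong\varphi'$ as in Proposition~\ref{renaming}(iii), so that $\varphi'$ lands in $Z_p$. Precomposition with $\alpha$ is an isomorphism between the inverse images of the generating diagram along $\varphi'$ and $\varphi$. By (G3) it extends to an isomorphism $\varphi'^*W\cong\varphi^*W$ natural in the $\GG_1$-sheaf $W$. This isomorphism is the identity on inverse images from $M_0$, and on $V_p$ it sends $1$ to $\iota$. So it sends $\theta(1)$ to $\theta(\iota)$, and it identifies $\varphi'^*[x,-]_F$ with $\varphi^*[x,-]_F$ compatibly with postcomposition. By the Yoneda lemma, a morphism out of $\varphi x$ is invertible exactly when it is a universal element of $\varphi^*[x,-]_F$. As $\theta(1)$ is invertible, so is $\theta(\iota)$.
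\end{proof}

Theorems~\ref{converse} and~\ref{rep} together prove Theorem~\ref{main}(i).

\section{A 2-topos with no localic representation}\label{seccounter}

We show that the ionad in Theorem~\ref{rep} cannot be traded for a locale of 2-cells. The idea is to build a 2-topos in which non-invertible 2-cells survive on every cover, although no single one survives on all covers.

\begin{cons}
For $j\in\mathbb N$, let $A_j=\{0\}\cup\{n\mid n>j\}$. These form a decreasing sequence of submonoids of $A_0=(\mathbb N,+)$. Let $\C$ be the 2-category whose objects are the natural numbers, with exactly one 1-cell $k\to j$ if $k\geq j$ and none otherwise. The monoid of 2-cells on that 1-cell is $A_j$, and both compositions are addition. Let $J$ consist of the non-empty sieves, and put $\K=\St(\C,J)$.

The pseudofunctor $A\mapsto\operatorname{colim}_kA(k)$ on presheaves preserves finite limits and all colimits, and it inverts exactly the local equivalences. So it induces a left exact left adjoint $\K\to\Cat$ that reflects equivalences. That is, $\K$ has a conservative point.
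\end{cons}

\begin{teor}\label{counter}
There is no localic 2-category $\HH$ such that $\K$ is biequivalent to $\St(\HH)$.
\end{teor}
\begin{proof}
Put $B_j=a\,\C(-,j)$ and $B=B_0$. Let $g_j\colon B_j\to B$ be induced by $j\to0$. For $n\in\mathbb N$, let $h_n\colon B\to B^{\two}$ correspond to the 2-cell $n$ on the identity of $0$. These data have the following properties, all invariant under biequivalence.
\begin{enumerate}[label=(\alph*)]
\item Each $g_j$ covers $B$, the family of all the $h_n$ covers $B^{\two}$, and $h_0$ corresponds to an invertible 2-cell.
\item For $n\geq1$, the pullback of $h_n$ and $g_n^{\two}\colon B_n^{\two}\to B^{\two}$ is initial.
\item There is no cover $G\to B$ such that all the categories $\K(Z,G)$ are groupoids.
\end{enumerate}
Property (a) holds since the corresponding families of presheaves are locally surjective. For (b), distinct elements of $\mathbb N$ are not isomorphic in its arrow category, and $n\notin A_n$. So the pullback is already empty in presheaves.

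For (c), suppose that $G\to B$ is such a cover. Each $G(k)$ is a groupoid. For some $k$, the image $\beta\in B(k)$ of the 1-cell $k\to0$ is isomorphic to an object that comes from $G(k)$. So the 2-cell $k+1\in A_k$ on the identity of $k$ acts invertibly on $\beta$. The point of $\K$ sends $B$ to the monoid $\mathbb N$, and this endomorphism of $\beta$ to $k+1$. But $k+1$ is not invertible.

Now suppose that data satisfying (a) and (b) are given in $\St(\HH)$. We show that (c) fails, using Remark~\ref{remequiv} throughout. Let $\alpha\colon\varphi\Rightarrow\psi\colon N\to N'$ be a 2-cell of $\HH(X)$, and let $x\in B(X,N)$. The action $\alpha_x\colon\varphi x\to\psi x$ is a section of $B^{\two}$ at $N'$. By (a), $X$ is covered by opens on each of which $\alpha_x$ is in the essential image of some $h_n$. On such an open, $x$ is locally isomorphic to some $g_n(x')$, and then $\alpha_x\cong g_n^{\two}(\alpha_{x'})$. By (b), the open is empty unless $n=0$. Hence $\alpha_x$ is invertible.

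So all 2-cells act invertibly on $B$. The maximal subgroupoids of the categories $B(X,N)$ therefore form a pseudofunctor $G$ on $\int\HH$. It is an equivariant stack, as inverse images commute with taking maximal subgroupoids. The inclusion $G\to B$ is a cover, and every 2-cell between morphisms into $G$ is invertible. This contradicts (c).
\end{proof}

\section{Coherent 2-topoi}\label{seccoherent}

A Grothendieck 2-topos is \dfn{coherent} if it has a site $(\C,J)$ with finite limits in which every covering sieve contains a finitely generated covering sieve. We fix such a site, and prove that the localic 2-category $\MM$ of Construction~\ref{names} represents it. We first extend a local section over a pseudo slice, by topology. We then extend it over a lax slice, by compactness.

Let $\MM^\flat\subseteq\MM$ have the same objects and 1-cells but only the invertible 2-cells. Let $E_w^\flat\colon\int\MM^\flat\to\Cat$ be given by the maximal subgroupoids of $E_w$. Fix $F\in\St(\MM)$. For a possibly infinite condition $w$, write $F^\sharp(w)$ for the category of pseudonatural transformations $E_w\to F$ on $\int\MM$. Write $F^\flat(w)$ for that of pseudonatural transformations $E_w^\flat\to F$ on $\int\MM^\flat$.

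\begin{prop}\label{flat}
Evaluation at $\tau_p$ is a local equivalence $F^\flat(p)\to F_0(U_p)$ on $P$.
\end{prop}
\begin{proof}
The category $F^\flat(p)$ is the pseudo limit of $F$ over the 2-category of elements of $E^\flat_p$. By Proposition~\ref{renaming}(ii) and (iii), the latter is biequivalent to its sub-2-category of tautological realizations and homomorphisms that preserve them strictly. So an object of $F^\flat(p)$ amounts to an $x\in F_0(U_p)$ with an isomorphism $\theta\colon\varphi x\to x$ over $Z_p\subseteq M_1$. This isomorphism must restrict to the unit constraint along $e$. It must also satisfy one equation over the composable pairs in $Z_p$ and one over the invertible 2-cells in $Z_p$. A morphism is a morphism $x\to x'$ satisfying one equation over $Z_p\subseteq M_1$.

Given $x$, the unit constraint is a section of the inverse image along $e$ of the sheaf of isomorphisms $\varphi x\to x$. So it extends locally to an open of $M_1$, and hence to $Z_p$ after enlarging $p$, by Proposition~\ref{tightnbhd}. Each of the three equations holds along the identity section, and the locus where it holds is open. By the same proposition it holds on $Z_p$ after enlarging $p$.
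\end{proof}

\begin{cons}
Let $w$ be a condition of cardinality at most $|S|$, and let $k\in\{0,1,2\}$. Let $T_k^w$ be the theory of a model $N$, a homomorphism $N\to N'$, or a 2-cell between two such homomorphisms, according to $k$, together with constants forming a realization of $w$ in $N$. We include a relation $\neq$ complementary to equality on each sort of objects. It is enough to impose (E) for finite families, so $T^w_k$ is a coherent theory. Its named models are classified by a locale $M_k^w$, obtained from $M_k$ by adding generators saying that a constant has a given name. An open of $M_k^w$ is \dfn{invariant} if its inverse image along any $X\to M_k^w$ is unchanged by renaming the models.

We use three classical theorems. Compactness is one. By L\"owenheim--Skolem, every model in sets has an elementary substructure that can be named. By the completeness theorem of G\"odel and Deligne, a geometric sequent that holds in all models of a coherent theory in sets holds in all its models in sheaves; see~\cite[D1.5 and D3.3]{Elephant}.
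\end{cons}

\begin{prop}\label{compact}
Let $w$ be the directed union of finite conditions $w_i\supseteq w_0$.
\begin{enum}
\item Every invariant open of $M_k^w$ is a join of opens defined by coherent sentences.
\item Let $\chi$ be a coherent sentence of $T_k^{w_0}$ and let $W$ be an invariant open of $M_k^{w_0}$. If $\chi$ implies $W$ on $M_k^w$, then it does so on some $M_k^{w_i}$.
\item Let $\sigma,\sigma'\in F^\flat(w_0)$. Let $h(r)\colon\sigma(r|_{w_0})\to\sigma'(r|_{w_0})$ be morphisms, given for all realizations $r$ of $w$ in named models, that are compatible with inverse images and with isomorphisms of models. Then $h$ is the restriction of such a family defined on the realizations of some $w_i$.
\end{enum}
\end{prop}
\begin{proof}
(i) An invariant open $W$ is a join of finite meets $O$ of generators. Each $O$ is a finite conjunction of statements about finitely many names. Replace the names by existentially quantified variables, and add $\neq$ between variables that come from distinct object names of the same sort in the same model. This gives a coherent sentence implied by $O$. Where the sentence holds it has local witnesses. By Proposition~\ref{renaming}(i) we can rename the models so that they lie in $O$. So the sentence implies $W$.

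(ii) Write $W$ as a join of coherent sentences, using (i) for $w_0$. By L\"owenheim--Skolem, $\chi$ implies this join in all models of $T_k^w$ in sets. By compactness, $\chi$ implies a finite part of it in all models of some $T_k^{w_i}$ in sets. We conclude by completeness.

(iii) Call \emph{chart} a finite condition $v\supseteq w_0$, with fresh new variables $y$, together with a morphism $g\colon\sigma|_v\to\sigma'|_v$ in $F^\flat(v)$. For a realization $r_0$ of $w_0$ in $N$, every morphism $\sigma(r_0)\to\sigma'(r_0)$ is locally of the form $g(r_0,y)$ for a chart. Indeed, we may take $w_0$ in $P$, and replace $N$ by the equivalent $N^{r_0}$. The morphism is then locally an inverse image of a morphism of $F_0$ over some $U_v$, and we use local fullness in Proposition~\ref{flat}.

For each chart, the locus where $h(r)=g(r,y)$ is an invariant open of $M_0^{w\cup v}$. By (i) it is a join of coherent formulas $\chi(y)$, which we take to include the atoms of $v$. Every model of $T_0^w$ in sets satisfies some $\exists y\,\chi(y)$, by the previous paragraph and L\"owenheim--Skolem. By compactness and completeness, there are finitely many pairs $(g_j,\chi_j)$ and an index $i$ such that the $\chi_j$ only mention constants of $w_i$, and $\bigvee_j\exists y\,\chi_j(y)$ holds on $M_0^{w_i}$.

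For realizations of $w$, the formula $\chi_j(y)\wedge\chi_l(y')$ implies $g_j(r,y)=g_l(r,y')$, as both sides equal $h(r)$. Apply (ii), with $y$ and $y'$ added to the constants. After increasing $i$, these finitely many implications hold for realizations of $w_i$. The $g_j$ then glue to the required family.
\end{proof}

\begin{teor}\label{coherent}
The 2-categories $\St(\C,J)$ and $\St(\MM)$ are biequivalent. Hence every coherent 2-topos is the 2-category of equivariant stacks on a localic 2-category.
\end{teor}
\begin{proof}
We have $\St(\MM)(\Phi c_p,F)\simeq F^\sharp(p)$. By Remark~\ref{remequiv} and Propositions~\ref{criterion} and~\ref{flat}, it suffices to show that restriction $F^\sharp(p)\to F^\flat(p)$ is a local equivalence on $P$. It is faithful.

We first reduce to points. Given an object of $F^\flat(p)$, or a morphism between restrictions of objects of $F^\sharp(p)$, let $\Lambda$ be the set of $q\supseteq p$ over which it lifts to $F^\sharp(q)$. If $q\in\Lambda$ and $q\to q'$ is a substitution fixing $p$, then $q'\in\Lambda$. Suppose that each point of $U_p$ lies in some $U_q$ with $q\in\Lambda$. By L\"owenheim--Skolem and Proposition~\ref{renaming}(ii), every realization of $p$ in a model in sets then extends to some $q\in\Lambda$. By completeness the same holds locally in the generic model. So the $U_q$ with $q\in\Lambda$ cover $U_p$.

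Fix therefore a named model $K$ in sets that lies in $U_p$. Let $\Delta\supseteq p$ be the condition formed by all names defined in $K$ and all atoms true in $K$. It is the directed union of the $q\in P$ with $p\subseteq q$ and $K\in U_q$. Realizations of $\Delta$ in $N$ are homomorphisms from the constant model $K$ to $N$, and their morphisms are 2-cells. So $E_\Delta$ and $E_\Delta^\flat$ are represented by $(1,K)$, on $\int\MM$ and on $\int\MM^\flat$ respectively. By the bicategorical Yoneda lemma,
\begin{equation}\label{yoneda}
F^\sharp(\Delta)\ \simeq\ F(1,K)\ \simeq\ F^\flat(\Delta).
\end{equation}

Let $\sigma,\sigma'\in F^\sharp(p)$, and let $\nu$ be a morphism between them in $F^\flat(p)$. It lifts over $q$ exactly when it is natural for all morphisms between realizations of $q$. Naturality defines an invariant open of $M_0^{p\otimes\two}$. It holds on $M_0^{\Delta\otimes\two}$ by~\eqref{yoneda}, and hence on some $M_0^{q\otimes\two}$ with $q\subseteq\Delta$, by Proposition~\ref{compact}(ii). This is local fullness.

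Let $\sigma\in F^\flat(p)$, with structure isomorphisms $\sigma_\varphi(r)\colon\varphi\sigma(r)\to\sigma(\varphi r)$. By~\eqref{yoneda} and transport of structure, $\sigma|_\Delta$ is the restriction of some $\bar\sigma\in F^\sharp(\Delta)$. Apply Proposition~\ref{compact}(iii) to $p\otimes\two\subseteq\Delta\otimes\two$ and to the effect of $\bar\sigma$ on morphisms. For some finite $q\subseteq\Delta$ we obtain morphisms $\sigma^+(u)\colon\sigma(r)\to\sigma(r')$, for all morphisms $u\colon r\to r'$ between realizations of $q$. They are compatible with inverse images and isomorphisms of models, and they restrict to $\bar\sigma$. They make $\sigma|_q$ an object of $F^\sharp(q)$ provided that
\begin{align*}
\sigma^+(u)&=\sigma(u)&&\text{for $u$ invertible},\\
\sigma^+(u'\circ u)&=\sigma^+(u')\circ\sigma^+(u)&&\text{for $u,u'$ composable},\\
\sigma_\varphi(r')\circ\varphi(\sigma^+(u))&=\sigma^+(\varphi u)\circ\sigma_\varphi(r)&&\text{for $\varphi\colon N\to N'$},\\
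\sigma_\psi(r)\circ F(\alpha)_{\sigma(r)}&=\sigma^+(\alpha r)\circ\sigma_\varphi(r)&&\text{for $\alpha\colon\varphi\Rightarrow\psi$}.
\end{align*}
These four equations define opens of locales $M_k^{w_0}$, with $k=0,0,1,2$. Here $w_0$ describes, respectively, an isomorphism, a composable pair, a morphism and an object in the category of realizations of $q$. The opens are invariant, because $\sigma$ is pseudonatural on $\int\MM^\flat$ and $\sigma^+$ is compatible with isomorphisms of models. Each equation holds for realizations of $\Delta$, where it is an axiom satisfied by $\bar\sigma$. By Proposition~\ref{compact}(ii), all four hold for a larger finite $q\subseteq\Delta$. This is local surjectivity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} F.~Abell\'an and L.~Martini. $(\infty,2)$-topoi and descent. arXiv:2410.02014, 2024.

\bibitem{AF} S.~Awodey and H.~Forssell. First-order logical duality. \emph{Ann. Pure Appl. Logic}, 164:319--348, 2013.

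\bibitem{BM} C.~Butz and I.~Moerdijk. Representing topoi by topological groupoids. \emph{J. Pure Appl. Algebra}, 130:223--235, 1998.

\bibitem{Garner} R.~Garner. Ionads. \emph{J. Pure Appl. Algebra}, 216:1734--1747, 2012.

\bibitem{Elephant} P.~T. Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.

\bibitem{JT} A.~Joyal and M.~Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.}, 51(309), 1984.

\bibitem{MY} C.~Mair and L.~Ye. Conceptual completeness and exodromy. arXiv:2612.03942, 2026.

\bibitem{MakStone} M.~Makkai. Stone duality for first order logic. \emph{Adv. Math.}, 65:97--170, 1987.

\bibitem{MakAna} M.~Makkai. Avoiding the axiom of choice in general category theory. \emph{J. Pure Appl. Algebra}, 108:109--173, 1996.

\bibitem{MP} M.~Makkai and R.~Par\'e. \emph{Accessible Categories: The Foundations of Categorical Model Theory}. Contemp. Math. 104. Amer. Math. Soc., 1989.

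\bibitem{MW} G.~Manuell and J.~L. Wrigley. The representing localic groupoid for a geometric theory. arXiv:2305.15209, 2023.

\bibitem{Mes1} L.~Mesiti. Colimits in 2-dimensional slices. arXiv:2305.01494, 2023.

\bibitem{Mes2} L.~Mesiti. 2-classifiers via dense generators and Hofmann--Streicher universe in stacks. arXiv:2401.16900, 2024.

\bibitem{Shulman} M.~Shulman. 2-categorical logic. Notes available at \texttt{ncatlab.org/michaelshulman}.

\bibitem{Street0} R.~Street. Limits indexed by category-valued 2-functors. \emph{J. Pure Appl. Algebra}, 8:149--181, 1976.

\bibitem{Street1} R.~Street. Two-dimensional sheaf theory. \emph{J. Pure Appl. Algebra}, 23:251--270, 1982.

\bibitem{Street2} R.~Street. Characterization of bicategories of stacks. In \emph{Category Theory (Gummersbach, 1981)}, Lecture Notes in Math. 962, pages 282--291. Springer, 1982.

\end{thebibliography}

\end{document}
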